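\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{invariant}{Invariant}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\rmin}{\textnormal{r-min}}
\newcommand{\rmax}{\textnormal{r-max}}
\newcommand{\Ins}{\textbf{Insert}}
\newcommand{\Del}{\textbf{Delete}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{The Greedy Greenwald-Khanna Quantile Summary Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantile summary reads a stream of $n$ elements once and can then report, for every rank, an element whose true rank is off by at most $\eps n$. The Greenwald-Khanna (GK) summary [SIGMOD'01] does this deterministically in $O((1/\eps)\log(\eps n))$ space, which is optimal for comparison-based algorithms. However, the algorithm that was analyzed is not the one that is usually run. Starting with the experiments of Greenwald and Khanna themselves, implementations have dropped the ``bands'' on which the analysis rests and have deleted elements greedily. No polylogarithmic space bound has been known for the greedy summary.

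\medskip
We prove that the greedy summary, in its standard form GKAdaptive, is optimal. It stores at most $(2/\eps)\ln(1+2\eps n)$ elements on every stream, which also improves the best leading constant known for any deterministic comparison-based summary. The proof is a one-page potential argument. It applies unchanged to weighted inputs, and it extends to summaries of fixed size and to buffered implementations.

\medskip
We also show that the order of the deletions matters. The variant that inserts a chunk of elements and then removes all it can in one sweep needs $\Omega(1/\eps^2)$ space on streams of length $O(1/\eps^3)$.
\end{abstract}

\section{Introduction}

Consider a stream $x_1,\dots,x_n$ over a totally ordered universe. We allow each $x_j$ to carry a positive integer weight $w_j$, which stands for $w_j$ copies of $x_j$, and we write $W_j=w_1+\dots+w_j$ and $W=W_n$. The stream is \emph{unweighted} if all weights are one, so that $W=n$. Sorting the $W$ copies, with ties broken by time of arrival, gives each copy a \emph{rank}. The $\phi$-quantile is the copy of rank $\ceil{\phi W}$. Exact quantiles cannot be found in one pass with sublinear memory~\cite{MP80}, so one asks for the following.

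\begin{definition}[\textbf{Quantile Summary}]
An \emph{$\eps$-approximate quantile summary} makes one pass over the stream. Given any $r\in\{1,\dots,W\}$, it then returns a stream element that has a copy of rank in $[r-\eps W,\,r+\eps W]$.
\end{definition}

This paper is about deterministic summaries that access the elements only through comparisons. Manku, Rajagopalan, and Lindsay~\cite{MRL98} gave one of size $O((1/\eps)\log^2(\eps n))$. Greenwald and Khanna~\cite{GK01} reduced the size to $O((1/\eps)\log(\eps n))$, and Cormode and Vesel\'y~\cite{CV20} proved a matching lower bound.

The GK summary stores some of the elements, together with bounds on their ranks. Deleting a stored element leaves a gap between its two neighbors, and we call the uncertainty of ranks across that gap the \emph{cost} of the element. An element is \emph{removable} if its cost is at most $2\eps n$. Any policy that deletes only removable elements is correct, and the whole difficulty is to bound the space. For this purpose, the algorithm analyzed in~\cite{GK01} groups the elements into \emph{bands} by age, arranges them in a tree, and declines many legal deletions.

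For their experiments, Greenwald and Khanna used a much simpler rule: after each insertion, delete one removable element if there is any. Luo, Wang, Yi, and Cormode~\cite{LWYC16} named this variant GKAdaptive. They implemented it by trying the new element first and the element of least cost otherwise, and found that it outperforms the analyzed algorithm. Its worst-case space has remained unknown; see~\cite{LWYC16,CMRV21,AJPS23}.

Cormode~\cite{Cor06} asked in 2006 whether the GK summary, or a variation of it, admits a simpler analysis that is easier to generalize. Two papers have made progress by designing new variations. Assadi, Joshi, Prabhu, and Shah~\cite{AJPS23} showed that adding one test on bands to the greedy rule gives $O((1/\eps)\log^2(\eps n))$ space. They recovered the optimal bound by deleting whole ``segments'' at once, and extended both algorithms to weighted inputs. Gribelyuk, Sawettamalya, Wu, and Yu~\cite{GSWY24} gave another simplified summary, with $(2+o(1))\,\eps^{-1}\log(\eps n)$ elements and faster weighted updates. Neither analysis applies to the greedy summary itself. This leaves the question that goes back to 2001: \emph{is the greedy summary space-efficient on every input?}

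\subsection{Our Contributions}

We answer this question in the affirmative, with the optimal bound.

\medskip\noindent
\textbf{Main Result} (Theorem~\ref{thm:main})\textbf{.} \emph{GKAdaptive stores at most $(2/\eps)\ln(1+2\eps n)$ elements on every stream of length $n$. On weighted streams, the rule that deletes the cheapest removable element satisfies the same bound with $W$ in place of $n$.}
\medskip

The bound is less than $1.39\,\eps^{-1}\log_2(1+2\eps n)$. The corresponding constants in~\cite{GK01} and~\cite{GSWY24} are $11/2$ and $2+o(1)$. The only property of the algorithm that we use is that a deleted element costs no more than its two neighbors. Three further results show how far greedy deletion can be taken.

\begin{itemize}
\item \emph{Fixed size} (Theorem~\ref{thm:fixed}). Keep $s$ elements and always evict the cheapest one. This rule knows neither $\eps$ nor $n$, and its rank error is $O((n/s)\log(n/s))$ at all times.
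\item \emph{Delayed deletions} (Theorem~\ref{thm:buffer}). Suppose the input is processed in batches of at most $B$ elements, and each new element is tested for removal as it is inserted. Then the other deletions may be made in any order, and the space is $O((1/\eps)\log(\eps n)+B)$.
\item \emph{A lower bound} (Theorem~\ref{thm:lower}). If instead a batch of $1/(2\eps)$ elements is inserted in full before a sweep deletes the removable elements, the space can be $\Omega(\sqrt{n/\eps})$, for $n$ up to $\Theta(1/\eps^3)$. This variant is the greedy algorithm of~\cite{AJPS23} without its test on bands. So that test cannot simply be erased, although it becomes unnecessary once cheap elements are deleted first.
\end{itemize}

\paragraph{The idea of the proof.}
Each stored element accounts for a certain amount of the stream, which we call its \emph{mass}, and an element needs mass proportional to its age to avoid being removable. Deleting an element passes its mass to its neighbors. Bands ensure that mass never moves from old elements to young ones, so that a young element must be paid for by recent insertions. Without bands, old mass might be used again and again to keep young elements alive. Our lower bound shows that this can really happen.

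The key observation is that if the deleted element is no costlier than its neighbors, then each neighbor \emph{already has at least as much mass as it receives}. So old mass may move to young elements, but only to those for which it has sharply diminishing value. A concave potential function makes this precise.

\subsection{Further Related Work}

With randomization, Karnin, Lang, and Liberty~\cite{KLL16} obtain space $O((1/\eps)\log\log(1/(\eps\delta)))$ for failure probability $\delta$. Their construction uses a GK summary as a subroutine. Outside the comparison model, the q-digest~\cite{SBAS04} uses $O((1/\eps)\log|U|)$ words over a known universe $U$, and Gupta, Singhal, and Wu~\cite{GSW24} reduce this to $O(1/\eps)$ words. For mergeable summaries see~\cite{ACHPWY13}, and for relative error see~\cite{DV26} and its references.

\section{Basic Setup}\label{sec:setup}

The data structure in this section is that of~\cite{GK01}, with weighted insertions as in~\cite{AJPS23}. We adjust the definition of $\rmin$ slightly, so that weighted and unweighted streams can be treated together.

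\subsection{The Quantile Summary}

The summary stores stream elements $e_1<\dots<e_s$ between two sentinels $e_0=-\infty$ and $e_{s+1}=+\infty$. The sentinels are never deleted and are not counted as stored elements. For each $e$ we maintain a lower bound $\rmin(e)$ on the rank of its \emph{last} copy and an upper bound $\rmax(e)$ on the rank of its \emph{first} copy. Both values equal $0$ for $e_0$, and both equal the current total weight plus one for $e_{s+1}$. We also remember the minimum and maximum of the stream. There are two operations.

\begin{quote}
\Ins$(x,w)$. Find $i$ with $e_{i-1}<x<e_i$. Store $x$ with $\rmin(x)=\rmin(e_{i-1})+w$ and $\rmax(x)=\rmax(e_i)$. Then add $w$ to $\rmin(e_j)$ and $\rmax(e_j)$ for all $j\ge i$.

\Del$(e_i)$. Remove $e_i$ and change nothing else.
\end{quote}

Both operations keep the rank bounds valid. As usual, the bounds are stored through the differences
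\[
g_i=\rmin(e_i)-\rmin(e_{i-1}),\qquad \Delta_i=\Delta(e_i)=\rmax(e_i)-\rmin(e_i).
\]
In these terms, \Ins\ creates the tuple $(x,\,w,\,g_i+\Delta_i-w)$ and \Del\ adds $g_i$ to $g_{i+1}$. For a weighted element, $\Delta$ may be negative.

\subsection{Heights, Costs, and the Main Invariant}

The \emph{height} of the gap between $e_{i-1}$ and $e_i$ is $\rmax(e_i)-\rmin(e_{i-1})=g_i+\Delta_i$. The empty summary has one gap, of height $1$. For a stored element $e$, let $h^-(e)$ and $h^+(e)$ be the heights of the gaps on its left and right. Its \emph{cost} and \emph{mass} are
\[
c(e)=h^-(e)+h^+(e)-\Delta(e),\qquad m(e)=c(e)-\Delta(e).
\]
Thus $c(e_i)=g_i+g_{i+1}+\Delta_{i+1}$ is the familiar quantity in the GK deletion test. All of our proofs use only the following description of the operations, which is symmetric between left and right.

\begin{observation}\label{obs:ops}
\leavevmode
\begin{enumerate}
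\item[(i)] Inserting $(x,w)$ into a gap of height $u$ creates two gaps of height $u$. The new element has $\Delta(x)=u-w$, $c(x)=u+w$, and $m(x)=2w$. No other cost changes.
\item[(ii)] Deleting $y$ replaces its two gaps by one gap of height $c(y)$. The cost and mass of its left neighbor increase by $p=c(y)-h^-(y)$, and those of its right neighbor increase by $q=c(y)-h^+(y)$. Moreover, $p,q\ge1$ and $p+q=m(y)$.
\item[(iii)] While $e$ is stored, $\Delta(e)$ is constant, and $h^-(e)$, $h^+(e)$, and $c(e)$ never decrease. In particular, $\Delta(e)<\min\{h^-(e),h^+(e)\}$.
\end{enumerate}
\end{observation}

The formulas follow directly from the definitions. The inequalities follow together by induction on the number of operations, since $p=h^+(y)-\Delta(y)$ and $q=h^-(y)-\Delta(y)$.

\begin{claim}\label{clm:query}
Let $E\ge0$. If every gap has height at most $\max\{1,2E\}$, then every query can be answered with rank error at most $E$.
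\end{claim}
\begin{proof}
Given $r$, take the least $j$ with $\rmin(e_j)\ge r-E$. If $j=0$, then $r\le E$ and we return the minimum. Otherwise $\rmin(e_{j-1})<r-E$. If the gap before $e_j$ has height at most $2E$, this gives $\rmax(e_j)\le r+E$. If it has height $1$, integrality gives $\rmax(e_j)\le r$. For $j=s+1$ we conclude that $W<r+E$ and return the maximum. For $1\le j\le s$, the ranks of the copies of $e_j$ form an interval that starts no later than $r+E$ and ends no earlier than $r-E$, so we return $e_j$.
\end{proof}

Let $t_j=\floor{2\eps W_j}$ be the \emph{threshold} after $j$ updates. By Claim~\ref{clm:query}, it suffices to maintain the following.

\begin{invariant}\label{inv}
After $j$ updates, every gap has height at most $\max\{1,t_j\}$.
\end{invariant}

An element is \emph{removable} if its cost is at most the current threshold. By Observation~\ref{obs:ops}, every algorithm that deletes only removable elements maintains Invariant~\ref{inv}.

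\section{The Greedy $O(\frac1\eps\log(\eps W))$ Size Summary}\label{sec:greedy}

Call a stored element \emph{locally cheapest} if no stored neighbor has a smaller cost. An element of minimum cost is locally cheapest. So if any element is removable, then some locally cheapest element is removable.

\begin{algo}\label{alg:greedy}
The greedy summary. For each arriving $(x_j,w_j)$:
\begin{enumerate}
\item[(i)] Run \Ins$(x_j,w_j)$.
\item[(ii)] If some element is removable, \Del\ any removable element that is locally cheapest. This step may optionally be repeated.
\end{enumerate}
\end{algo}

\begin{remark}\label{rem:adaptive}
An element of weight one is locally cheapest when it is inserted. Indeed, it has cost $u+1$, where $u$ is the height of its gap, and each stored neighbor has cost at least $u+1$ by Observation~\ref{obs:ops}(iii). Hence GKAdaptive~\cite{LWYC16}, which tries the new element and then an element of minimum cost, is an instance of Algorithm~\ref{alg:greedy}.
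\end{remark}

\begin{theorem}\label{thm:main}
For every $\eps>0$ and every stream of total weight $W$, Algorithm~\ref{alg:greedy} maintains an $\eps$-approximate quantile summary that stores at most
\[
\frac{2}{\eps}\cdot\ln(1+2\eps W)
\]
elements after each update. It can be implemented with $O(\log(1/\eps)+\log\log(\eps W))$ worst-case time per update and per query.
\end{theorem}

The algorithm is correct because it maintains Invariant~\ref{inv}. We bound the space in Section~\ref{sec:space} and the time in Section~\ref{sec:time}.

\subsection{The Space Analysis}\label{sec:space}

The following lemma is the main step. It does not mention $\eps$, and it places no restriction on when the deletions take place.

\begin{lemma}\label{lem:main}
Let $T\ge0$. Starting from the empty summary, perform any sequence of operations in which every deleted element is locally cheapest and has cost at most $T$ when it is deleted. Suppose the $j$-th insertion has weight $w_j$ and lands in a gap of height $u_j$. Then, at the end, the number of stored elements of cost greater than $T$ is at most
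\[
\sum_j\frac{4w_j}{T-u_j+3w_j}.
\]
\end{lemma}

We will use two elementary inequalities. For $R\ge0$ and $\kappa,m,p>0$,
\begin{equation}\label{eq:gain}
\frac{m+p}{R+\kappa(m+p)}-\frac{m}{R+\kappa m}
=\frac{pR}{(R+\kappa m)(R+\kappa m+\kappa p)}
\le\frac{p}{R+\kappa(2m+p)}.
\end{equation}
For $r\ge0$ and $a,p,q>0$, concavity of $z\mapsto z/(r+2az)$ gives
\begin{equation}\label{eq:concave}
\frac{p}{r+2ap}+\frac{q}{r+2aq}\le\frac{p+q}{r+a(p+q)}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
All heights are at most $\max\{1,T\}$ throughout, so every stored element has $\Delta(e)\le T$. Define the \emph{room} and the \emph{potential} of a stored element by
\[
R(e)=T-\Delta(e),\qquad \Phi(e)=\frac{m(e)}{R(e)+m(e)}.
\]
The room is nonnegative and does not change over time. Let $\Phi$ be the sum of the potentials of the stored elements.

\begin{claim}\label{clm:delete}
No deletion in the sequence increases $\Phi$.
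\end{claim}
\begin{proof}
Suppose $y$ is deleted. Let $p$ and $q$ be as in Observation~\ref{obs:ops}(ii), and let $r=T-c(y)\ge0$. Then $m(y)=p+q$ and $R(y)=r+p+q$, so the deletion releases
\[
\Phi(y)=\frac{p+q}{r+2(p+q)}.
\]
Suppose the left neighbor $x$ of $y$ is not a sentinel. We have $\Delta(x)\le h^+(x)=h^-(y)$, and $c(x)\ge c(y)$ because $y$ is locally cheapest. Therefore
\begin{equation}\label{eq:key}
R(x)\ge T-h^-(y)=r+p\qquad\text{and}\qquad m(x)\ge c(y)-h^-(y)=p.
\end{equation}
The mass of $x$ grows by $p$. By~\eqref{eq:gain} with $\kappa=1$, its potential grows by at most
\[
\frac{p}{R(x)+2m(x)+p}\le\frac{p}{r+4p}.
\]
Symmetrically, the potential of the right neighbor grows by at most $q/(r+4q)$. By~\eqref{eq:concave} with $a=2$, the two increases add up to at most $\Phi(y)$.
\end{proof}

By Observation~\ref{obs:ops}(i), the $j$-th insertion adds an element of mass $2w_j$ and room $T-u_j+w_j$, and it changes no other potential. Hence, at the end,
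\[
\Phi\le\sum_j\frac{2w_j}{T-u_j+3w_j}.
\]
Finally, an element with $c(e)>T$ has $m(e)>R(e)$, and thus $\Phi(e)>1/2$.
\end{proof}

\begin{proof}[Proof of the space bound in Theorem~\ref{thm:main}]
An update that deletes an element does not increase the size of the summary, and the claimed bound increases with $W$. So it suffices to consider an update, say the $n$-th, that deletes nothing. After it, every stored element has cost greater than $T=t_n$. All earlier deletions were of locally cheapest elements of cost at most $T$, so Lemma~\ref{lem:main} bounds the size of the whole summary.

We have $T\ge2\eps W_n-1$, and Invariant~\ref{inv} gives $u_j\le2\eps W_{j-1}+1$. Since $w_j\ge1$, it follows that $T-u_j+3w_j\ge 2\eps(W_n-W_{j-1})+1$. Therefore
\[
s\le\sum_{j=1}^n\frac{4w_j}{2\eps(W_n-W_{j-1})+1}
\le\sum_{j=1}^n\int_{W_n-W_j}^{W_n-W_{j-1}}\frac{4\,dz}{2\eps z+1}
=\frac2\eps\ln(1+2\eps W_n).\qedhere
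\]
\end{proof}

\subsection{An Efficient Implementation}\label{sec:time}

We use the implementation of~\cite{LWYC16}. The tuples are kept in a balanced search tree ordered by value, and also in a binary heap ordered by cost. Each update makes one insertion and then deletes the top of the heap if it is removable. By Observation~\ref{obs:ops}, this adds one heap entry, removes at most one, and changes at most two keys. If each tree node also stores the sum of the $g$-values in its subtree, then the index $j$ in the proof of Claim~\ref{clm:query} is found along one path from the root. Updates and queries thus take $O(\log s)=O(\log(1/\eps)+\log\log(\eps W))$ time in the worst case. This completes the proof of Theorem~\ref{thm:main}.

\section{A Summary of Fixed Size}\label{sec:fixed}

Often it is the memory, rather than the accuracy, that is fixed in advance. The greedy rule then needs no threshold at all.

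\begin{algo}\label{alg:fixed}
The greedy summary with $s$ slots. For each arriving $(x_j,w_j)$, run \Ins$(x_j,w_j)$. If $s+1$ elements are now stored, \Del\ one of minimum cost.
\end{algo}

\begin{theorem}\label{thm:fixed}
After any stream of total weight $W$, the largest height $\tau$ in Algorithm~\ref{alg:fixed} satisfies
\[
(s+1)(\tau-1)\le4W\ln\tau.
\]
In particular, for $W\ge2s$ all queries are answered with rank error $O((W/s)\log(W/s))$.
\end{theorem}

\begin{proof}
Fix an integer $T$ with $1\le T\le\tau-1$. A gap of height greater than $T$ can first arise only by deleting an element of cost greater than $T$. Consider the moment just before the first such deletion. All $s+1$ stored elements have cost greater than $T$. All earlier deletions satisfy the hypothesis of Lemma~\ref{lem:main}, and all insertions so far have $u_j\le T$. Hence
\[
s+1\le\sum_{j:\,u_j\le T}\frac{4w_j}{T-u_j+3},
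\]
where we may let the sum range over the entire stream. Summing over $T$ and using $u_j\ge1$,
\[
(s+1)(\tau-1)\le\sum_j4w_j\sum_{i=0}^{\tau-2}\frac1{i+3}\le4W\ln\tau.
\]
For $W\ge2s$ this implies $\tau=O((W/s)\log(W/s))$. The rank error is at most $\tau/2$ by Claim~\ref{clm:query}.
\end{proof}

\section{Delaying Deletions}\label{sec:buffer}

Fast implementations avoid the tree and the heap. They collect elements in a buffer and merge the buffer into a sorted array from time to time~\cite{LWYC16}. Deleted elements are then no longer locally cheapest. We show that this does no harm, provided new elements are tested as they are inserted. Streams are unweighted in this section and the next.

\begin{algo}\label{alg:buffer}
The buffered greedy summary. Arriving elements enter a buffer, which may be flushed at any time and never holds more than $B$ elements. To flush it after $n$ arrivals, set the threshold to $t=\floor{2\eps n}$. Then perform the following steps in any order, until the buffer is empty and no element is removable:
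\begin{enumerate}
\item[(a)] Take an element from the buffer, \Ins\ it, and \Del\ it at once if it is removable.
\item[(b)] \Del\ any removable element.
\end{enumerate}
\end{algo}

Since costs never decrease, each element needs to be tested only once per flush. So a flush can be done by sorting the buffer and making one merging pass over the array. Queries are answered after a flush.

\begin{theorem}\label{thm:buffer}
On every stream of length $n$, Algorithm~\ref{alg:buffer} maintains an $\eps$-approximate quantile summary with $O((1/\eps)\log(2+\eps n)+B)$ elements.
\end{theorem}

\subsection{The Space Analysis}

Only removable elements are deleted, so the summary is correct. At most $B$ elements arrive between flushes, so it suffices to bound the size at the end of a flush. Fix such a flush, made after $n$ arrivals with threshold $t$, and let $d=\ceil{2\eps B}$.

\begin{claim}\label{clm:slack}
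Whenever an element $y$ is deleted, each stored neighbor $x$ has $c(x)\ge c(y)-d$.
\end{claim}
\begin{proof}
For step (a) this follows from Remark~\ref{rem:adaptive}. For step (b), let $t'$ be the current threshold, so that $c(y)\le t'$. Either $x$ survived its test in the current flush, and $c(x)>t'$, or it survived the previous flush, whose threshold was at least $t'-d$.
\end{proof}

We add a second term to the potential to pay for this slack. Let $T=t+40d$ and $R(e)=T-\Delta(e)$, and define
\[
\Psi(e)=\frac{m(e)}{R(e)+3m(e)}+\frac{576\,d^2}{R(e)^2}.
\]
Let $\Psi$ be the sum of these values over the stored elements.

\begin{claim}\label{clm:psi}
No deletion up to the end of the fixed flush increases $\Psi$.
\end{claim}
\begin{proof}
Let $y,p,q$, and $r=T-c(y)$ be as in Claim~\ref{clm:delete}. Now $r\ge40d$, and the first term of $\Psi(y)$ is $(p+q)/(r+4(p+q))$. Write $f(z)=z/(r+8z)$. By~\eqref{eq:concave} with $a=4$, this first term is at least $f(p)+f(q)$.

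For a stored left neighbor $x$, the argument for~\eqref{eq:key} and Claim~\ref{clm:slack} give $R(x)\ge r+p$ and $m(x)\ge p-d$. By~\eqref{eq:gain} with $\kappa=3$, the value $\Psi(x)$ grows by at most $p/(r+4p+6m(x))$. If $p\ge3d$, then $m(x)\ge2p/3$ and the growth is at most $f(p)$. If $p<3d$, the growth is at most
\[
\frac pr\le f(p)+\frac{8p^2}{r^2}\le f(p)+\frac{72d^2}{r^2}.
\]
The same bounds hold for the right neighbor, with $q$ in place of $p$. There are three cases.
\begin{itemize}
\item If $p,q\ge3d$, the total growth is at most $f(p)+f(q)\le\Psi(y)$.
\item If $p+q\le r$, then $R(y)\le2r$. The total growth is at most $f(p)+f(q)+144d^2/r^2\le\Psi(y)$.
\item Otherwise $p+q>r$ and, say, $p<3d$. Then $q\ge3d$, so the total growth is at most $p/r+f(q)\le3/40+1/8=1/5$. Since $p+q>r$, the first term of $\Psi(y)$ exceeds $1/5$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:buffer}]
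The $k$-th most recent element $e$ was inserted in a flush made after at most $n-k+B$ arrivals. So $\Delta(e)\le2\eps(n-k+B)$, and
\[
R(e)\ge2\eps k-2\eps B-1+40d\ge2\eps k+d.
\]
Its mass at insertion was $2$. By Claim~\ref{clm:psi}, at the end of the flush,
\[
\Psi\le\sum_{k=1}^n\left(\frac{2}{2\eps k+d}+\frac{576\,d^2}{(2\eps k+d)^2}\right)\le\frac1\eps\ln(1+2\eps n)+\frac{288\,d}{\eps}.
\]
At that time every stored $e$ has $c(e)>t$, that is, $m(e)>R(e)-40d$. If $R(e)\ge80d$, then $m(e)>R(e)/2$ and the first term of $\Psi(e)$ exceeds $1/5$. Otherwise its second term exceeds $0.09$. So the number of stored elements is at most $\Psi/0.09$. The theorem follows because $d/\eps\le2B+1/\eps$.
\end{proof}

\begin{remark}
Another simple form of the summary gives every buffered element the pessimistic tuple $(x,1,t-1)$, in the style of the insertion rule analyzed in~\cite{GK01}. It merges all these tuples into the array and then sweeps from the largest element to the smallest, deleting $e_i$ whenever $g_i+g_{i+1}+\Delta_{i+1}\le t$. For $t\ge1$, this is an execution of Algorithm~\ref{alg:buffer}. To see this, regard each buffered element as inserted when the sweep reaches it. It survives only if its gap has height exactly $t$, and in that case \Ins\ also assigns it $\Delta=t-1$. So Theorem~\ref{thm:buffer} covers this form too.
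\end{remark}

\section{A Lower Bound for Inserting First and Sweeping Later}\label{sec:lower}

We now show that the immediate test in step (a) of Algorithm~\ref{alg:buffer} cannot be dropped. Assume that $\ell=1/(2\eps)$ is an integer, and divide the stream into \emph{time steps} of $\ell$ elements each.

\begin{algo}\label{alg:sweep}
The sweeping summary. In time step $t$:
\begin{enumerate}
\item[(i)] \Ins\ all $\ell$ elements of the step.
\item[(ii)] Scan the summary from left to right, and \Del\ each element whose cost is at most $t$ when the scan reaches it.
\end{enumerate}
\end{algo}

No removable element remains after a sweep. Up to a factor of two in $\ell$, this is Algorithm~1 of~\cite{AJPS23} with the condition on bands removed and the order of deletions fixed. By the symmetry of Observation~\ref{obs:ops}, the next theorem also holds for a sweep from right to left.

\begin{theorem}\label{thm:lower}
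For every integer $K$ with $2\le K\le\ell/40$, there is a stream of length $n=\ell K(K+1)/2$ after which Algorithm~\ref{alg:sweep} stores at least $(K-1)\ell/10=\Omega(\sqrt{n/\eps})$ elements. In particular, it can require $\Omega(1/\eps^2)$ space on a stream of length $O(1/\eps^3)$.
\end{theorem}

We work over a dense universe, so that an element can be inserted into any gap we choose. The algorithm is deterministic, so these choices define one fixed stream.

\subsection{Combs}

\begin{definition}[\textbf{Comb}]
A \emph{$(t,k)$-comb} is a sequence of consecutive stored elements $y_1,\dots,y_b$, called \emph{teeth}, such that at the end of step $t$ each tooth has $\Delta=t-k$ and both of its gaps have height $t$. The gaps between teeth are its \emph{inner gaps}.
\end{definition}

Each tooth has cost $t+k$, so no tooth is deleted before step $t+k$. Until then, an inner gap that receives no insertion keeps its height $t$. We use three moves. In the third, a few new elements take over the entire mass of an old comb.

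\begin{claim}[\textbf{Seeding}]\label{clm:seed}
If $M$ elements are inserted in step $t$ into one inner gap of a $(t-1,2)$-comb, then a $(t,2)$-comb with $\floor{(M-1)/2}$ teeth appears inside that gap.
\end{claim}
\begin{proof}
The endpoints of the gap survive step $t$. The new elements $z_1<\dots<z_M$ have $\Delta=t-2$, and all their gaps have height $t-1$. So $z_1$ has cost $t$ and is deleted. This raises the cost of $z_2$ to $t+1$, and $z_2$ is kept. Then $z_3$ has cost $t$, and so on. The elements $z_i$ with $i$ even and $i<M$ form the comb.
\end{proof}

\begin{claim}[\textbf{Growing}]\label{clm:grow}
Let $k\ge2$. A $(t-1,k)$-comb with $b\ge3$ teeth can be turned into a $(t,k+1)$-comb with $b-2$ teeth by inserting one element into each inner gap in step $t$.
\end{claim}
\begin{proof}
All teeth survive step $t$. Each new element has cost $t$ and is deleted, which raises its gap to height $t$. So $y_2,\dots,y_{b-1}$ form the comb.
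\end{proof}

\begin{claim}[\textbf{Renewing}]\label{clm:renew}
Consider a $(t-k,k)$-comb with $b\ge4$ teeth whose inner gaps have received no insertion in steps $t-k+1,\dots,t-1$. Suppose that all other insertions of step $t$ lie to its right. Then fewer than $b$ insertions into its inner gaps in step $t$ produce a $(t,k+1)$-comb with $b-3$ teeth.
\end{claim}
\begin{proof}
Let $u=t-k$. The inner gaps have height $u$, and the teeth have $\Delta=u-k$. Insertions to the right of $y_1$ do not affect whether the sweep of step $t$ deletes $y_1$. Insert $x_i$ between $y_i$ and $y_{i+1}$ for $2\le i\le b-1$, and insert $x_1$ between $y_1$ and $y_2$ if and only if $y_1$ will be deleted. Each $x_i$ has $\Delta(x_i)=u-1=t-(k+1)$.

If $y_1$ is deleted, its cost is $t$, so the cost of $x_1$ becomes $t+u-(u-1)=t+1$ and $x_1$ is kept. In either case, both gaps of $y_2$ have height $u$ when the scan reaches it. So $y_2$ has cost $2u-(u-k)=t$ and is deleted. Then $x_2$ has cost $t+1$ and is kept, both gaps of $y_3$ still have height $u$, and the argument repeats. Thus $y_2,\dots,y_{b-1}$ are deleted, and each leaves a gap of height $t$. The elements $x_2,\dots,x_{b-2}$ form the comb.
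\end{proof}

\subsection{The Construction}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Group the time steps into rounds $1,\dots,K$, where round $j$ consists of $j$ steps. The elements of steps $1$ and $2$ are arbitrary. Step $1$ deletes nothing, so the sweep of step $2$ meets $2\ell$ elements with $\Delta=0$ and gaps of height $1$. As in the proof of Claim~\ref{clm:seed}, it leaves a $(2,2)$-comb $S_2$ with $\ell-1$ teeth.

We build combs $C_2,\dots,C_K$, each with at most $\ell/5$ teeth. Suppose step $t\ge3$ is the $i$-th step of round $j$. We do the following.
\begin{itemize}
\item If $2\le i<j$, we renew $C_i$.
\item If $i\ge3$, we grow $C_j$.
\item We insert the remaining elements of the step, of which there are at least $3\ell/5$, into the last inner gap of $S_{t-1}$. By Claim~\ref{clm:seed}, this yields a $(t,2)$-comb $S_t$ with at least $3\ell/10-1\ge\ell/5+2$ teeth.
\item If $i=2$, we let $C_j$ consist of the first $\floor{\ell/5}$ teeth of $S_t$.
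\end{itemize}
The combs $C_2,C_3,\dots$ are disjoint and appear from left to right, and the gap used for seeding lies to the right of all of them. So an inner gap of $C_i$ receives only the insertions meant for $C_i$, and the comb being renewed lies to the left of all other insertions.

We check the timing. By Claim~\ref{clm:grow}, $C_j$ is a $(t,i)$-comb after the $i$-th step $t$ of round $j$, for $2\le i\le j$. Next, the $i$-th step of round $j$ comes exactly $j-1$ steps after the $i$-th step of round $j-1$. So by induction on $j$, Claim~\ref{clm:renew} applies with $k=j-1$, and $C_i$ is a $(t,j)$-comb after the $i$-th step $t$ of round $j$, for all $2\le i\le j$.

Each comb is grown or renewed at most $K$ times. It therefore always has at least $\floor{\ell/5}-3K\ge\ell/10\ge4$ teeth. Round $K$ ends fewer than $K$ steps after $C_i$ becomes a $(t,K)$-comb, so all teeth of all $K-1$ combs are still stored at the end.
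\end{proof}

\begin{remark}
The bound $\sqrt{n/\eps}$ is the worst possible for any order of deletions that leaves nothing removable. The masses sum to at most $2n$, because $m(e_i)=g_i+\rmax(e_{i+1})-\rmax(e_i)$. After step $t$, a stored element inserted before the last $D$ steps has $\Delta\le t-D$ and hence mass greater than $D$. So at most $\ell D+2n/D$ elements are stored, which is $O(\sqrt{n/\eps})$ for $D=\ceil{\sqrt t\,}$.
\end{remark}

\end{document}
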